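# The exact modulus of continuity of every isotropic Gaussian field on a compact two-point homogeneous space, and a spectral characterization of strong local nondeterminism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Ma and Xiao proved strong local nondeterminism, and a uniform modulus of continuity with an unidentified constant, for isotropic Gaussian fields whose spectrum obeys power-law bounds. We determine the modulus of continuity, with its constant, for every continuous isotropic Gaussian field on a compact two-point homogeneous space of dimension at least two. No further assumption on the spectrum is needed. We also give a spectral condition that is sufficient for strong local nondeterminism, and necessary under the natural upper bound on the spectral tail. Of two conjectures of Lan, Marinucci and Xiao on the critical case, we prove one and disprove the other.

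## 1. Setting and previous results

Let $\mathbb M$ be a compact connected two-point homogeneous space of dimension $d\ge2$. Its distance $\rho$ is normalized to diameter $\pi$, and its volume measure to mass $1$. Let $\alpha=(d-2)/2$ and $\beta\in[-1/2,\alpha]$ be its Jacobi parameters [1], and put $\tau=(\alpha+\beta+1)/2$.

The eigenvalues of $-\Delta$ are $l(l+2\tau)$, $l\geq 0$, with multiplicities $d_l\asymp(1+l)^{d-1}$. The projection onto the $l$-th eigenspace has kernel $d_l\phi_l(\rho(x,y))$, where
$$\phi_l(\theta)=\frac{P_l^{(\alpha,\beta)}(\cos\theta)}{P_l^{(\alpha,\beta)}(1)}={}_2F_1\big(-l,\,l+2\tau;\,\alpha+1;\,\sin^2\tfrac\theta2\big).$$

Every centered, isotropic, mean square continuous Gaussian field on $\mathbb M$ has the law of
$$Z=\sum_{l\ge0}\sqrt{b_l}\,Z_l,\qquad b_l\ge0,\quad\sum b_l<\infty .$$
Here the $Z_l$ are independent Gaussian eigenfunctions with covariances $\phi_l(\rho(x,y))$. Fix $o\in\mathbb M$ and write
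$$v_l(s)=2b_l(1-\phi_l(s)),\qquad \sigma^2(s)=\sum_l v_l(s),\qquad T(L)=\sum_{l>L}b_l,$$
$$\omega(r)=\sup_{\rho(x,y)\le r}|Z(x)-Z(y)|,\qquad V(r)=\operatorname{Var}\big(Z(o)\mid Z(y):\rho(o,y)\ge r\big).$$
Thus $\sigma^2(s)$ is the variance of an increment at distance $s$. For a positive function $g$, put
$$\kappa(g)=\lim_{r\to0}\ \sup_{0<\rho(x,y)\le r}\frac{|Z(x)-Z(y)|}{g(\rho(x,y))}.$$

Strong local nondeterminism of order $\nu>0$, written $\mathrm{SLND}_\nu$, means $V(r)\ge cr^\nu$ for $0<r\le\pi$. Equivalently,
$$\operatorname{Var}(Z(x)\mid Z(x_1),\dots,Z(x_n))\ge c\min_k\rho(x,x_k)^\nu$$
for all $n$ and all points.

Lu, Ma and Xiao [1], extending the case $\mathbb S^2$ due to Lan, Marinucci and Xiao [2], proved the following.

* **(A)** If $b_l\ge cl^{-1-\nu}$ for all large $l$, then $\mathrm{SLND}_\nu$ holds.
* **(B)** If $b_l\asymp l^{-1-\nu}$ for large $l$ and $0<\nu<2$, then $\kappa\big(s^{\nu/2}\sqrt{\log(1/s)}\big)$ is a.s. a positive finite constant. Its value is not determined.

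In the critical case $b_l\asymp l^{-3}$ on $\mathbb S^2$, it is shown in [2] that $\kappa(s\log(1/s))<\infty$. The authors conjecture that this modulus is exact, and that $V(r)\ge cr^2\log(1/r)$. The second conjecture is used as a hypothesis in [3].

General Euclidean criteria for exact moduli are given in [4, 5] and, most recently, by Lee and Zhang [6]. The criterion of [6] replaces nondeterminism by a correlation bound, and yields the modulus $s\log(1/s)$ for a critical stochastic PDE. It requires $\sigma$ to be comparable to a regularly varying function satisfying an integral condition, and it bounds the constant without identifying it.

Explicit Lévy-type constants are classical under structural hypotheses. Examples are concavity or regular variation conditions in one dimension [7, Ch. 7], and elliptic Gaussian fields on $\mathbb R^d$ [8].

## 2. New results

For $0<s\le1\le L$ put
$$H_s(L)=d\log\big(L\max(1,Ls)\big).$$
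Up to constants, $e^{H_s(L)}$ counts the pairs of points at distance about $s$ that can be distinguished at resolution $1/L$. Define
$$\Psi(s)=\sup\Big\{\sum_{l\ge2}u_l\sqrt{v_l(s)}:\ u_l\ge0,\ \sum_{2\le l\le L}u_l^2\le2H_s(L)\ \text{ for all }L\ge2\Big\}$$
and $\Phi(r)=\sup_{s\le r}\Psi(s)$.

The supremum can be evaluated. Let $A_s(h)$ be the sum of the $v_l(s)$ over $l\ge2$ with $H_s(l)\le h$. Let $\widehat A_s$ be the least concave majorant of $A_s$ on $[0,\infty)$. We show in Section 5 that
$$\Psi(s)=\int_0^\infty\sqrt{2\widehat A_s'(h)}\,dh.\tag{1}$$

**Theorem 1.** *Let $Z$ have continuous sample paths, and put*
$$S=\sum_{k\ge0}2^{k/2}\Big(\sum_{2^{k-1}<\log l\le2^k}l^2b_l\Big)^{1/2}.$$

*(a) If $S<\infty$, then $Z$ is a.s. of class $C^1$, so $\omega(r)/r\to\max|\nabla Z|$.*

*(b) If $S=\infty$, then $\Psi$ is bounded near $0$ and $\Psi(s)/s\to\infty$. Almost surely,*
$$\lim_{r\to0}\frac{\omega(r)}{\Phi(r)}=1\qquad\text{and}\qquad\kappa(\Psi)=1,$$
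*and $\kappa(g)=\limsup_{s\to0}\Psi(s)/g(s)$ for every positive nondecreasing $g$.*

In the following cases $Z$ has a continuous version by Dudley's theorem.

**Corollary 2.** *The following hold almost surely, where $b>0$ is a constant.*

*(i) If $\sigma^2(s)=s^{\nu+o(1)}$ with $0<\nu<2$, then $\kappa\big(\sigma(s)\sqrt{\log(1/s)}\big)=\sqrt{2d}$. The constant in (B) equals $\sqrt{2d}\,\limsup_{s\to0}s^{-\nu/2}\sigma(s)$.*

*(ii) If $b_l\sim b\,l^{-3}(\log l)^\gamma$ with $\gamma>-1$, then*
$$\omega(r)\sim c_\gamma\sqrt{2b}\;r\Big(\log\frac1r\Big)^{1+\gamma/2},\qquad c_\gamma=\begin{cases}(1+\gamma)^{-1/2},&\gamma\ge0,\\ (1+\gamma/2)^{-1},&\gamma\le0.\end{cases}$$
*If only $b_l\asymp l^{-3}$ for large $l$, then $\kappa(s\log(1/s))$ is a constant between $(2\liminf l^3b_l)^{1/2}$ and $(2\limsup l^3b_l)^{1/2}$.*

*(iii) If $b_l\sim b\,l^{-1}(\log l)^{-\gamma}$ with $\gamma>2$, and $x>1$ solves $2x^\gamma-2\gamma x+\gamma-1=0$, then*
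$$\omega(r)\sim\sqrt{2bd}\;x^{-\gamma/2}\Big(\frac{2\gamma x}{\gamma-2}-1\Big)\Big(\log\frac1r\Big)^{1-\gamma/2}.$$

Part (ii) proves the first conjecture of [2], on every $\mathbb M$.

Part (i) covers lacunary spectra, such as $b_{2^k}=2^{-k\nu}$ with all other $b_l$ zero. On the circle this spectrum gives $\omega(r)=O(r^{\nu/2}\sqrt{\log\log(1/r)})$, since the $k$-th Gaussian coefficient is $O(\sqrt{\log k})$. So $d\ge2$ is essential.

For nondeterminism, consider the following condition, with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.

**Condition $(P_\nu)$.** There are $m\in\mathbb N$ and $C<\infty$ such that, for every large $L$, one can find $z_1,\dots,z_m\in[0,L]$ with
$$\sum_{0\le l\le L}\frac1{b_l}\prod_{i=1}^m\Big(\frac{l-z_i}L\Big)^2\le CL^{2+\nu}.$$

**Theorem 3.** *Let $\nu>0$.*

*(a) $(P_\nu)$ implies $\mathrm{SLND}_\nu$.*

*(b) There is $c_0=c_0(\mathbb M)>0$ such that $V(r)\le4T(c_0/r)$ for every spectrum and all $r\le c_0$.*

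*(c) If $T(L)=O(L^{-\nu})$, then $\mathrm{SLND}_\nu$ holds if and only if $(P_\nu)$ holds.*

For $\nu<2$, the hypothesis of (c) is equivalent to $\sigma^2(s)=O(s^\nu)$, by Lemma 4(a) below. Result (A) is the special case of (a) in which the $z_i$ are the finitely many exceptional frequencies.

To see the extra scope, start from $b_l=(1+l)^{-1-\nu}$ and lower $b_l$ to $l^{-A}$ on a set $E$, where $A>1+\nu$.

* If $E=\{2^{2^k}\}$, then $\mathrm{SLND}_\nu$ holds for every $A$. Take $m$ large and place the $z_i$ at the $m$ largest elements of $E\cap[0,L]$.
* If $E=\{2^k\}$, it holds exactly when $A\le2+\nu$. For necessity, one of the $m+1$ largest elements of $E\cap[0,L]$ is at distance at least $c_mL$ from all the $z_i$.

For $b_l\asymp l^{-3}$, parts (a) and (b) give $V(r)\asymp r^2$. Hence the second conjecture of [2] is false.

**Sources of ideas.** Formula (1) has the form of the ground state energy of Derrida's generalized random energy model [9], in the continuous version of Bovier and Kurkova [10]. The lower bound in Theorem 1 uses a positive martingale of Kahane's type [11]. Bump functions built from finite propagation speed were used for nondeterminism in [2], following Geller and Mayeli. The product of sinc functions in Section 6 is a classical device of Ingham.

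Below, $c$ and $C$ are positive constants that may change from line to line, and $\|\cdot\|$ is the $L^2(\mathbb P)$ norm.

## 3. Two lemmas

**Lemma 4.** *There is $s_0\in(0,1/10)$ such that the following hold for $l\ge1$, with constants depending only on $\mathbb M$.*

*(a) For $0<s\le s_0$ we have $1-\phi_l(s)\asymp\min(1,ls)^2$. Also $(1-\phi_l(s'))/(1-\phi_l(s))\to1$ as $s'/s\to1$, uniformly in $l$ and $s,s'\le s_0$.*

*(b) In normal coordinates on a ball of radius $4s_0$, for multi-indices with $|I|,|J|\le2$,*
$$|\partial_x^I\partial_y^J\phi_l(\rho(x,y))|\le Cl^{|I|+|J|}(1+l|x-y|)^{-1/2}.$$

*Proof.* Write $\phi_l(\theta)=p_l(\cos\theta)$. The derivative of $P_l^{(\alpha,\beta)}$ is $\frac12(l+2\tau)P_{l-1}^{(\alpha+1,\beta+1)}$. For all parameters $a\ge0$ and $a'>-1$,
$$|P_l^{(a,a')}(\cos\theta)|\le Cl^a(1+l\theta)^{-a-1/2}\quad\text{on }[0,\pi/2].$$
See [12, (4.21.7) and Theorem 7.32.2]. Since $\alpha\ge0$ and $P_l^{(\alpha,\beta)}(1)\asymp l^\alpha$, we get
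$$|p_l^{(m)}(\cos\theta)|\le C_ml^{2m}(1+l\theta)^{-m-1/2},\qquad0\le\theta\le\pi/2.\tag{2}$$

(b) The function $\cos\rho(x,y)$ is smooth near the diagonal, and its first derivatives are $O(\rho)$. A derivative of order $n\ge1$ of $p_l(\cos\rho)$ is a sum of terms of the form $p_l^{(m)}(\cos\rho)$ times $m$ derivatives of $\cos\rho$, with $m\le n$. At least $e=(2m-n)_+\le m$ of these derivatives have order one. By (2), each term is at most
$$Cl^{2m}\rho^e(1+l\rho)^{-m-1/2}\le Cl^n(1+l\rho)^{-1/2}.$$

(a) Taylor's formula and (2) give
$$1-\phi_l(s)=\frac{l(l+2\tau)s^2}{2d}\big(1+O(l^2s^2)\big).\tag{3}$$
This handles small $ls$, and (2) handles large $ls$.

If $s_0$ is small, the intermediate range involves only large $l$. There we use the Mehler–Heine formula [12, Theorem 8.1.1]: $\phi_l(t/l)\to\Gamma(\alpha+1)(2/t)^\alpha J_\alpha(t)$ locally uniformly. The limit is less than $1$ for $t>0$. This proves the first claim.

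The second claim follows from (3) when $ls$ is very small, and from (2) when it is very large. In between, use the first claim and $|\phi_l'|\le Cl$. ∎

Let $\mathcal G(w)=\mathbb P(N(0,1)\ge w)$.

**Lemma 5.** *Let $\xi_1,\dots,\xi_n$, $n\le4$, be jointly Gaussian standard variables with correlations of modulus at most $\delta$. If $w\ge0$ and $\delta(1+w^2)$ is small, then*
$$\mathbb P(\xi_i\ge w\text{ for all }i)=\big(1+O(\delta(1+w^2))\big)\,\mathcal G(w)^n.$$

*Proof.* The covariance matrix lies between $(1-3\delta)I$ and $(1+3\delta)I$. So, up to factors $1+O(\delta)$, the density lies between the densities of $N(0,(1-3\delta)I)$ and $N(0,(1+3\delta)I)$. Now use $|(\log\mathcal G)'(x)|\le1+x$ for $x\ge0$. ∎

## 4. Proof of Theorem 1

### 4.1 Frequency blocks

Fix $q\in(1,2]$. For $k\in\mathbb Z$ put
$$t_k=q^k,\quad L_k=e^{t_k},\quad W_k=\sum_{L_{k-1}<l\le L_k}\sqrt{b_l}\,Z_l,\quad\sigma_k^2(s)=\sum_{L_{k-1}<l\le L_k}v_l(s).$$
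A *pair* is $p=(x,y)$ with $0<|p|:=\rho(x,y)\le s_0$. Write $[\xi]=\xi/\|\xi\|$. Let $k_0\ge1$ be such that the blocks with $k>k_0$ contain an integer, and for these $k$ set
$$X_k(p)=[W_k(y)-W_k(x)].$$
If $W_k=0$, we use any one $Z_l$ of the block in place of $W_k$ in all normalized variables. In every case the processes $X_k$ are independent, and $W_k(y)-W_k(x)=\sigma_k(|p|)X_k(p)$.

Estimates pass from single frequencies to blocks as follows. Let $\xi=\sum\sqrt{b_l}\,\xi_l$ and $\xi'=\sum\sqrt{b_l}\,\xi_l'$, where $\xi_l$ and $\xi_l'$ are linear functionals of $Z_l$.

* By Cauchy–Schwarz, $|\operatorname{Corr}(\xi,\xi')|\le\max_l|\operatorname{Corr}(\xi_l,\xi_l')|$.
* If $\|\xi_l-\xi_l'\|\le\eta\|\xi_l\|$ for all $l$, then $\|[\xi]-[\xi']\|\le2\eta$.

**Lemma 6.** *Let $0<\eta<1$ and $s\le s_0$. Let $\mathcal P_k(s)$ be the set of pairs with $s/2<|p|\le s$ if $s>1/L_k$, and the set of pairs with $|p|\le s$ otherwise. Then $\mathcal P_k(s)$ can be partitioned into at most $C\eta^{-2d}e^{H_s(L_k)}$ cells such that $\|X_j(p)-X_j(p')\|\le\eta$ whenever $k_0<j\le k$ and $p,p'$ lie in one cell.*

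*Proof.* Let $l\le L=L_k$.

Suppose $s>1/L$. Then $\xi_l=Z_l(y)-Z_l(x)$ satisfies $\|\xi_l\|\ge cl/L$ and $\|\xi_l-\xi_l'\|\le Cl(\rho(x,x')+\rho(y,y'))$. So it suffices to localize $x$ and $y$ to within $c\eta/L$. This takes $C(L/\eta)^d(Ls/\eta)^d$ cells.

Suppose $s\le1/L$. In one of finitely many normal charts write $y=x+he$, with $|e|=1$ and $h\le C/L$. Put
$$\xi_l=\frac{Z_l(y)-Z_l(x)}h=\int_0^1\partial_eZ_l(x+\theta he)\,d\theta.$$
By Lemma 4, $\|\xi_l\|\asymp l$ and
$$\|\xi_l-\xi_l'\|\le Cl\big(L|x-x'|+L|h-h'|+|e-e'|\big).\tag{4}$$
So $C(L/\eta)^d\eta^{-1}\eta^{-(d-1)}$ cells suffice. ∎

All pairs are covered by the $O(t_k)$ sets $\mathcal P_k(2^{-i}s_0)$, stopping at the first $i$ with $2^{-i}s_0\le1/L_k$. So the covering numbers of $X_k$ in its $L^2$ metric satisfy $N(\eta)\le C(L_k/\eta)^{3d}$.

Fix $\eta$, and let $\Xi_k$ be the supremum of those increments of $X_k$ whose norm is at most $\eta$. Dudley's bound and the Borell–TIS inequality [13, §§1.3, 2.1] give, for large $k$,
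$$\mathbb E\,\Xi_k\le C\int_0^\eta\sqrt{\log N(u)}\,du\le C\eta\sqrt{t_k},\qquad\mathbb P\big(\Xi_k>\mathbb E\,\Xi_k+\eta\sqrt{t_k}\big)\le e^{-t_k/2}.$$
Hence, almost surely, for all large $k$ and all pairs $p,p'$,
$$\|X_k(p)-X_k(p')\|\le\eta\quad\Longrightarrow\quad|X_k(p)-X_k(p')|\le C\eta\sqrt{t_k}.\tag{5}$$
Here $C$ depends only on $\mathbb M$.

### 4.2 The upper bound

**Proposition 7.** *Let $0<\varepsilon<1$. Almost surely, for all large $K$, all $k>K$ and all pairs $p$,*
$$\sum_{K<j\le k}X_j(p)^2\le2(1+\varepsilon)^2H_{|p|}(L_k).$$

*Proof.* Choose a representative $p'$ of each cell of each set $\mathcal P_k(s)$ in the above cover. Write $H=H_s(L_k)$, so $H\ge dt_k$.

The vector $(X_j(p'))_{k_0<j\le k}$ is standard Gaussian. Its length exceeds $\sqrt k+(1+\varepsilon/2)\sqrt{2H}$ with probability at most $e^{-(1+\varepsilon)H}$. The union bound over all representatives is $Ct_k\eta^{-2d}e^{-\varepsilon dt_k}$, which is summable in $k$.

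By (5), for large $K$, replacing $p'$ by another pair $p$ of its cell moves $(X_j)_{K<j\le k}$ by at most $C_q\eta\sqrt{t_k}$ in Euclidean length. Also $H\le H_{|p|}(L_k)+d\log2$ and $k=o(t_k)$. Taking $\eta$ small finishes the proof. ∎

### 4.3 The lower bound

**Proposition 8.** *Let $0<\varepsilon<1$. There is $s_1>0$ such that, almost surely, the following holds for all large $K$. Let $s\le s_1$, let $N>K$, and let $w_{K+1},\dots,w_N\ge0$ satisfy*
$$\sum_{K<j\le k}w_j^2\le2(1-\varepsilon)H_s(L_{k-2})\qquad(K<k\le N).\tag{6}$$
*Then some pair $p$ with $(1-\varepsilon)s\le|p|\le s$ satisfies $X_k(p)\ge w_k-\varepsilon\sqrt{t_k}$ for all $K<k\le N$.*

*Proof.* **Step 1: discretization.** Let $\eta<1/10$ be small in terms of $\varepsilon$ and $\mathbb M$. It suffices to treat integers $w_j$ and values $s\in\{(1+\eta)^{-n}\}$, assuming (6) with $\varepsilon/2$ in place of $\varepsilon$, and to find $p$ with
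$$\big||p|/s-1\big|\le3\eta,\qquad X_k(p)\ge w_k-C_{\mathbb M}\,\eta\sqrt{t_k}\quad(K<k\le N).\tag{7}$$
Indeed, in the general case we round each $w_j$ down, and round $s/(1+3\eta)$ down to the grid. This changes $H_s$ by at most $d$, which is absorbed for large $K$.

Work in normal coordinates at $o$. Choose $s_1<s_0/10$ such that $\rho(x,y)/|x-y|\in[1-\eta,1+\eta]$ on $B(0,3s_1)$. Let $\mu_s$ be the law of
$$p=\big(x,\ x+s(e_1+\eta z)\big),$$
where $x$ and $z$ are independent and uniform on $B(0,s_1)$ and $B(0,1)$ respectively. The first part of (7) holds on the support of $\mu_s$.

**Step 2: the events.** Put $a_k=1/L_{k-2}$. Call the level $k$ *low* if $sL_k\le\eta$, *high* if $s\ge2a_k$, and *middle* otherwise. Define
$$E_k(p)=\begin{cases}\{[\partial_1W_k(x)]\ge w_k\},&k\text{ low},\\ \{X_k(p)\ge w_k\},&k\text{ middle},\\ \{[W_k(y)]\ge w_k/\sqrt2,\ \ -[W_k(x)]\ge w_k/\sqrt2\},&k\text{ high}.\end{cases}$$
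Note that $w_k^2\le4dt_k$. Put $\delta_k=(L_{k-2}/L_{k-1})^{1/2}=e^{-c_qt_k}$. By Lemma 4(b), values of $W_k$ at points at least $a_k$ apart have correlation $O(\delta_k)$.

Almost surely, for large $k$, the event $E_k(p)$ implies the inequality for $X_k(p)$ in (7). This is trivial at a middle level. At a high level we get $X_k(p)\ge(1-C\delta_k)w_k\ge w_k-1$. At a low level, (4) gives $\|X_k(p)-X_k(x,x+he_1)\|\le C_{\mathbb M}\eta$ for all small $h$. We then apply (5) and let $h\to0$.

It remains to find $p$ for which all the $E_k(p)$ occur. From now on constants may depend on $\mathbb M,q,\varepsilon,\eta,s_1$, but not on $s,K,N,(w_j)$. We assume that $K$ exceeds a large such constant.

**Step 3: two-point estimates.** Put $\pi_k=\mathcal G(w_k/\sqrt2)^2$ at high levels and $\pi_k=\mathcal G(w_k)$ otherwise. In both cases $\pi_k^{-1}\le Ct_ke^{w_k^2/2}$.

For $p=(x,y)$ and $p'=(x',y')$ in the support of $\mu_s$, let $D_1$ and $D_2$ be the Euclidean distances from $x'$ and from $y'$ to the set $\{x,y\}$. Let $n_k$ be the number of $i\in\{1,2\}$ with $D_i\le6a_k$. We claim that
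$$R_k(p,p'):=\frac{\mathbb P(E_k(p)\cap E_k(p'))}{\mathbb P(E_k(p))\,\mathbb P(E_k(p'))}\le(1+e^{-ct_k})\,\pi_k^{-n_k/2}.\tag{8}$$

Suppose $k$ is high. In the numerator, discard the condition at $x'$ if $D_1\le6a_k$, and the condition at $y'$ if $D_2\le6a_k$. The remaining $4-n_k$ points are mutually at least $a_k$ apart. Lemma 5, applied to the numerator and the denominator, gives (8).

Suppose $k$ is not high. If $n_k=2$, then (8) is trivial. If $n_k\le1$, the segments $[x,y]$ and $[x',y']$ are at least $a_k$ apart, because each has length less than $2.2a_k$. Apply Lemma 4(b) with $|I|=|J|=0$ and with $|I|=|J|=1$. For $l$ in the block, the two increments of $Z_l$ have covariance $O(\delta_k\min(1,ls)^2)$, and the two derivatives have covariance $O(\delta_kl^2)$. By Lemma 4(a), the variables defining the two events have correlation $O(\delta_k)$. Lemma 5 again gives (8).

We also need a volume bound. The measure $\mu_s$ has density at most $Cs^{-d}\mathbf 1_{\{|x-y|\le2s\}}$. So for fixed $p$ and $0<a,a'\le1$, the set $\{p':D_1\le6a,\ D_2\le6a'\}$ has measure at most $Ca^d\min(1,a'/s)^d$. The same bound holds with $a$ and $a'$ exchanged. Taking the geometric mean,
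$$\mu_s\{p':D_1\le6a,\ D_2\le6a'\}\le C\exp\big(-\tfrac12H_s(1/a)-\tfrac12H_s(1/a')\big).\tag{9}$$

**Step 4: a martingale.** Put $M_K=1$ and
$$M_k=\int\prod_{K<j\le k}\frac{\mathbf 1_{E_j(p)}}{\mathbb P(E_j(p))}\,d\mu_s(p).$$
Since the blocks are independent, $(M_k)$ is a martingale and
$$\mathbb E(M_k-M_{k-1})^2=\iint(R_k-1)\prod_{K<j<k}R_j\;d\mu_s\,d\mu_s.$$
By (8), the region $\{n_k=0\}$ contributes at most $e^{-ct_k}\,\mathbb EM_{k-1}^2$.

On the remaining region, for $m=1,2$, let $i_m$ be the largest $j\in(K,k]$ with $D_m\le6a_j$. Put $i_m=K$ if there is none. Then $\max(i_1,i_2)=k$. By (8), the integrand is at most $C(\Pi_{i_1}\Pi_{i_2})^{1/2}$, where $\Pi_i=\prod_{K<j\le i}\pi_j^{-1}$.

Put $g_K=1$. For $i>K$, put
$$g_i=\Pi_i\,e^{-H_s(L_{i-2})}\le\exp\big(Ci^2-\tfrac\varepsilon2\,d\,t_{i-2}\big)\le e^{-ct_i},$$
where we used (6) with $\varepsilon/2$. Apply (9) with radii $a_{i_1}$ and $a_{i_2}$, using the vacuous radius $1$ when $i_m=K$. The region then contributes at most
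$$C\sum_{\max(i_1,i_2)=k}\sqrt{g_{i_1}g_{i_2}}\le Ce^{-ct_k}.$$

Since $\mathbb EM_{k-1}^2\ge1$, we obtain $\mathbb EM_k^2\le(1+Ce^{-ct_k})\,\mathbb EM_{k-1}^2$. Therefore $\mathbb EM_k^2\le C$, and
$$\mathbb E(M_k-M_{k-1})^2\le Ce^{-ct_k}.\tag{10}$$

**Step 5: all parameters at once.** Fix $k$. The variable $M_k-M_{k-1}$ is determined by $K$, by the integers $w_{K+1},\dots,w_k\le\sqrt{4dt_k}$, and by $s$.

For $s\le\eta/L_k$ it does not depend on $s$. Indeed, all levels up to $k$ are then low, the events depend only on $x$, and the law of $x$ is fixed. Only $O(t_k)$ grid values of $s$ exceed $\eta/L_k$.

So at most $e^{Ck^2}$ distinct variables $M_k-M_{k-1}$ occur. Since $t_k=q^k$, (10), Chebyshev's inequality and the Borel–Cantelli lemma show that almost surely, for all large $k$, all of them have modulus at most $2^{-k}$.

For large $K$ we thus have $M_N\ge1-2^{-K}>0$, simultaneously for all admissible $s$, $N$ and $(w_j)$. Hence some $p$ in the support of $\mu_s$ satisfies all the events. ∎

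### 4.4 Conclusion

Let $\Psi_{K,N}$ be defined like $\Psi$, with $v_l$ replaced by $0$ outside $(L_K,L_N]$. We use two comparisons.

* If $w_k\geq0$ and $\sum_{K<j\le k}w_j^2\le2H_s(L_{k-1})$ for $K<k\le N$, then $\sum_kw_k\sigma_k(s)\le\Psi_{K,N}(s)$. To see this, take $u_l=w_k\sqrt{v_l(s)}/\sigma_k(s)$ on each nonzero block.
* There are $w_k\ge0$ with $\sum_{K<j\le k}w_j^2\le2H_s(L_k)$ for $K<k\le N$ and $\sum_kw_k\sigma_k(s)\ge\Psi_{K,N}(s)$. To see this, take the blockwise $\ell^2$ norms of a maximizing sequence $(u_l)$.

In particular, with constants depending on $q$ and $d$,
$$\Psi_{K,N}(s)\asymp\sum_{K<k\le N}\sqrt{t_k}\,\sigma_k(s).\tag{11}$$
Also $H_s(L_{k+1})\le\lambda H_s(L_k)$, where $\lambda=2q-1$.

Let $Z_{K,N}=\sum_{K<k\le N}W_k$. Proposition 7 and the first comparison give
$$|Z_{K,N}(y)-Z_{K,N}(x)|\le(1+\varepsilon)\sqrt\lambda\;\Psi_{K,N}(|p|).$$
Next apply Proposition 8 to the sequence from the second comparison, multiplied by $\sqrt{1-\varepsilon}/\lambda$. By Lemma 4(a) and (11), for every $s\le s_1$ there is a pair with $|p|\le s$ and
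$$Z_{K,N}(y)-Z_{K,N}(x)\ge\big(\lambda^{-1}-o(1)\big)\Psi_{K,N}(s).$$
Here $o(1)\to0$ as $\varepsilon\to0$ with $q$ fixed, uniformly in $s,K,N$.

Since $Z$ is continuous, its series converges uniformly a.s., by the Itô–Nisio theorem (see [13, §3.1]). Fix a large random $K$ and let $N\to\infty$. The frequencies $l\le L_K$ contribute a smooth function to $Z$, and they contribute $O(s)$ to $\Psi(s)$.

Given $\delta\in(0,1)$, choose first $q$ close to $1$ and then $\varepsilon$ small. We obtain an a.s. finite random constant $C_\delta$ such that, for all small $|p|$ and $s$,
$$|Z(y)-Z(x)|\le(1+\delta)\Psi(|p|)+C_\delta|p|,\qquad\omega(s)\ge(1-\delta)\Psi(s)-C_\delta s.\tag{12}$$
In particular $\Psi$ is bounded near $0$. Since $\omega$ is nondecreasing, (12) gives
$$|\omega(r)-\Phi(r)|\le\delta\,\Phi(r)+C_\delta r\quad\text{for small }r.$$

Now use (11) with $q=2$. Lemma 4(a) and Fatou's lemma give $\Psi(s)\le CSs$ and $\liminf_{s\to0}\Psi(s)/s\ge cS$.

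If $S=\infty$, the linear terms in (12) are negligible. Letting $\delta\to0$ along a sequence gives $\omega/\Phi\to1$ and $\kappa(\Psi)\le1$. The supremum in the definition of $\kappa(\Psi)$ is at least $\omega(r)/\Phi(r)$, so $\kappa(\Psi)=1$. This implies $\kappa(g)\le\limsup\Psi/g$. For nondecreasing $g$ we also have $\kappa(g)\ge\limsup\omega/g\ge\limsup\Psi/g$. This proves (b).

If $S<\infty$, Proposition 7 with $q=2$ gives $\sup_p|X_k(p)|\le C2^{k/2}$ for large $k$. So $\sup|\nabla W_k|$ is at most $C$ times the $k$-th term of $S$, and the series converges in $C^1$. This proves (a). ∎

## 5. Evaluation of $\Psi$

**Proof of (1).** The function $\widehat A_s$ is bounded, nondecreasing and piecewise linear. It agrees with $A_s$ at $0$ and at its vertices. Let $(h_{i-1},h_i]$ be its linear pieces of positive slope, with slopes $m_1>m_2>\cdots$. Every $l\geq2$ with $v_l(s)>0$ has $H_s(l)$ in one of these pieces. The $v_l$ belonging to the $i$-th piece sum to $m_i(h_i-h_{i-1})$.

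Take $u_l=\sqrt{2v_l/m_i}$ on the $i$-th piece. This sequence is admissible because $A_s\le\widehat A_s$. Its value is $J=\sum_i\sqrt{2m_i}\,(h_i-h_{i-1})$, which is the integral in (1).

Conversely, for any admissible sequence,
$$u_l\sqrt{v_l}\le\frac{v_l}{\sqrt{2m_i}}+\frac{\sqrt{2m_i}}4\,u_l^2.$$
The first terms sum to $J/2$. The second terms sum to at most $J/2$, by Abel summation, since the $m_i$ decrease. ∎

**Proof of Corollary 2.** Put $t=\log(1/s)$ and $F_s(h)=A_s(d\,t\,h)/\sigma^2(s)$. Then $F_s(h)$ is the fraction of $\sigma^2(s)$ carried by the frequencies $2\le l\le L$. Here $L=s^{-h}$ if $h\le1$, and $L=s^{-(1+h)/2}$ if $h\ge1$.

Suppose that $F_s$ converges weakly to a probability distribution function $F$, and that
$$F_s(\infty)-F_s(h)\le Ch^{-1-c}\qquad(h\ge2,\ s\text{ small}).\tag{13}$$
We claim that
$$\frac{\Psi(s)}{\sigma(s)\sqrt{2d\,t}}=\int_0^\infty\sqrt{\widehat F_s'}\ \longrightarrow\ \int_0^\infty\sqrt{\widehat F'}.\tag{14}$$
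The equality is (1). For $\delta>0$ and small $s$, we have $F_s(h)\le F(h+\delta)+\delta$ and $F(h)\le F_s(h+\delta)+\delta$ for all $h\geq0$. These inequalities pass to the concave majorants. So $\widehat F_s\to\widehat F$ on $(0,\infty)$, and the derivatives converge almost everywhere. Concavity gives
$$\widehat F_s'(h)\le\min\Big(\frac1h,\ \frac2h\big(F_s(\infty)-F_s(h/2)\big)\Big).$$
Thus (14) follows from (13) by dominated convergence.

The left side of (13) is at most $4T(L)/\sigma^2(s)$. In each case below, (14) gives $\Psi(s)/s\to\infty$. Hence $S=\infty$ and Theorem 1(b) applies.

(i) By Lemma 4(a),
$$\sum_{l\le L}v_l(s)\le C(Ls)^2\sigma^2(1/L),\qquad T(L)\le C\sigma^2(1/L).$$
So $F_s(h)\to0$ for $h<1$ and $F_s(h)\to1$ for $h>1$. For $h\ge2$ we have $s\ge L^{-2/3}$, so $T(L)/\sigma^2(s)\le CL^{-\nu/4}$, which gives (13). Here $\widehat F(h)=\min(h,1)$, and the limit in (14) is $1$.

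(ii) By (3), for $0<h\le1$,
$$\sum_{l\le s^{-h}}v_l(s)\sim\frac{b\,s^2(ht)^{1+\gamma}}{d(1+\gamma)}.$$
Also $T(L)\asymp L^{-2}(\log L)^\gamma$. So (13) holds, $\sigma^2(s)\sim bs^2t^{1+\gamma}/(d(1+\gamma))$, and $F(h)=\min(h,1)^{1+\gamma}$.

If $\gamma\ge0$, then $\widehat F(h)=\min(h,1)$ and the limit in (14) is $1$. If $\gamma\le0$, then $\widehat F=F$ and the limit is $\sqrt{1+\gamma}/(1+\gamma/2)$.

The last assertion of (ii) follows from the case $\gamma=0$. Indeed, $\Psi$ is monotone in $(b_l)$, and changing finitely many $b_l$ changes $\Psi(s)$ by $O(s)$.

(iii) Here $T(L)\sim b(\log L)^{1-\gamma}/(\gamma-1)$. By Lemma 4, both $\sum_{l\le1/s}v_l(s)$ and $\sum_{l>1/s}b_l|\phi_l(s)|$ are $O(t^{-\gamma})$. So $\sigma^2(s)\sim2T(1/s)$, (13) holds, and
$$F(h)=\Big(1-\big(\tfrac{1+h}2\big)^{1-\gamma}\Big)_+.$$
The majorant follows the tangent from the origin up to a point $h=2x-1$, and equals $F$ afterwards. The tangency condition is $2x^\gamma-2\gamma x+\gamma-1=0$, which has exactly one root $x>1$. Integration gives
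$$\int_0^\infty\sqrt{\widehat F'}=\sqrt{\frac{\gamma-1}2}\;x^{-\gamma/2}\Big(2x-1+\frac{4x}{\gamma-2}\Big).$$

In (ii) and (iii), $\Psi$ is asymptotic to an increasing function, so $\Phi\sim\Psi$. The stated formulas follow. ∎

## 6. Proof of Theorem 3

### Part (a)

Since $V$ is nondecreasing, it suffices to treat $r=1/L$ with $L$ large. We construct an entire function of small exponential type that is small wherever $b_l$ is small.

Let
$$\Theta(z)=\prod_{n\ge1}\Big(\frac{\sin(z/(8n^2))}{z/(8n^2)}\Big)^2.$$
This function is even and entire, satisfies $|\Theta(z)|\le e^{|z|/2}$, and is positive on $[0,1]$. On the real line, $0\le\Theta(z)\le Ce^{-c\sqrt{|z|}}$, because each factor with $8en^2\le|z|$ is at most $e^{-2}$.

For $j\ge0$, let $z_{j,1},\dots,z_{j,m}$ be the points given by $(P_\nu)$ at scale $2^jL$. Put $\zeta_{0,i}=z_{0,i}+\tau$, and $\zeta_{j,i}=\max(z_{j,i},2^{j-1}L)+\tau$ for $j\ge1$. Define
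$$Q_0(z)=\prod_{i=1}^m\frac{z^2-\zeta_{0,i}^2}{L^2},\qquad Q_j(z)=\prod_{i=1}^m\Big(1-\frac{z^2}{\zeta_{j,i}^2}\Big)\quad(j\ge1),$$
$$F(z)=\Theta(z/L)\prod_{j\ge0}Q_j(z)^2.$$
We have $|Q_0(z)|\le(4+|z/L|^2)^m$, and $|Q_j(z)|\le(1+4^{1-j}|z/L|^2)^m$ for $j\geq1$. Hence
$$\prod_{j\ge0}\max(1,|Q_j(z)|)^2\le\exp\big(C\log^2(2+|z|/L)\big).\tag{15}$$
So $F$ is even and entire of exponential type at most $r/2$. On $\mathbb R$ it is nonnegative and rapidly decreasing.

By the Paley–Wiener theorem, $F(z)=\int g(t)\cos(tz)\,dt$ with $g$ smooth and supported in $[-r/2,r/2]$. By finite propagation speed [14], the kernel of $\cos(t\sqrt{\tau^2-\Delta})$ is supported in $\{\rho\le|t|\}$. The eigenvalues of $\sqrt{\tau^2-\Delta}$ are $l+\tau$. Thus, with $c_l=d_lF(l+\tau)\ge0$,
$$\sum_lc_l\phi_l(\theta)=0\qquad(r\le\theta\le\pi).\tag{16}$$

At least $L/10$ integers $l\in[L/4,L/2]$ are at distance at least $L/(20m)$ from all the $z_{0,i}$. For these $l$ we have $|Q_0(l+\tau)|\ge c$, and $(l+\tau)/\zeta_{j,i}\le\frac34\,2^{1-j}$ for $j\ge1$. So $F(l+\tau)\ge c$, and therefore
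$$\sum_lc_l\ge cL^d.$$

Let $I_0=[0,L]$ and $I_j=(2^{j-1}L,2^jL]$ for $j\geq1$. For $l\in I_j$ we have $|l+\tau-\zeta_{j,i}|\le|l-z_{j,i}|$. Extracting one factor $Q_j$ from $F$ and bounding the others by (15), we get
$$F(l+\tau)\le Ce^{Cj^2-c2^{j/2}}\prod_{i=1}^m\frac{|l-z_{j,i}|}{2^jL}.$$
By $(P_\nu)$, it follows that $c_l=0$ whenever $b_l=0$, and that
$$\sum_{b_l>0}\frac{c_l^2}{b_l}\le C\sum_{j\ge0}e^{Cj^2-c2^{j/2}}(2^jL)^{2d-2}(2^jL)^{2+\nu}\le CL^{2d+\nu}.$$

Let $\xi=\sum_{b_l>0}c_lb_l^{-1/2}Z_l(o)$. By (16), $\xi$ is orthogonal to $Z(y)$ whenever $\rho(o,y)\ge r$. Hence
$$V(r)\ge\frac{(\mathbb E\,\xi Z(o))^2}{\mathbb E\,\xi^2}=\frac{(\sum c_l)^2}{\sum c_l^2/b_l}\ge cr^\nu.\qquad∎$$

### Part (b)

Assume $V=V(r)>0$. Let $\xi$ be the error of the best prediction of $Z(o)$ from $\{Z(y):\rho(o,y)\ge r\}$. Put
$$f(y)=\frac{\mathbb E\,\xi Z(y)}V,\qquad f_l(y)=\frac{\sqrt{b_l}\;\mathbb E\,\xi Z_l(y)}V.$$
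Then $f(o)=1$, $f$ vanishes outside $B(o,r)$, and $f_l$ is the projection of $f$ onto the $l$-th eigenspace. Cauchy–Schwarz and the bound $|\phi_l|\le1$ give
$$\Big|\sum_{l>L}f_l\Big|\le\Big(\frac{T(L)}V\Big)^{1/2},\qquad|f_l|\le Cd_lr^d\sup|f|.\tag{17}$$
Take $L=c_0/r\ge1$ with $c_0$ small. Then $\sum_{l\le L}|f_l|\le\frac12\sup|f|$. Therefore
$$1\le\sup|f|\le2\big(T(c_0/r)/V\big)^{1/2},\tag{18}$$
which proves (b). ∎

### Part (c)

Sufficiency is part (a). Assume $\mathrm{SLND}_\nu$ and $T(L)=O(L^{-\nu})$. Keep the notation of part (b), and now put $c_l=f_l(o)$.

By (18), $\sup|f|\le C$ uniformly in small $r$. By (17), there is $B\geq1$, independent of $r$, with $\sum_{l\le B/r}c_l\ge1/2$. Also $c_l=0$ if $b_l=0$. Bessel's inequality for the orthonormal variables $Z_l(o)$ gives
$$\sum_{b_l>0}\frac{c_l^2}{b_l}\le\frac1V\le Cr^{-\nu}.\tag{19}$$

Define
$$G_r(z)=r^{-d}\int_{B(o,r)}f(y)\;{}_2F_1\Big(-\frac zr,\ \frac zr+2\tau;\ \alpha+1;\ \sin^2\frac{\rho(o,y)}2\Big)\,dy.$$
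Then $c_l=d_lr^dG_r(lr)$. For $\rho(o,y)\le r\le1$, the $n$-th term of the hypergeometric series has modulus at most
$$\prod_{0\le i<n}\frac{(|z|+2\tau+i)^2}{4(1+i)^2}.$$
So the $G_r$ are entire and locally uniformly bounded. The inequality $\sum_{l\le B/r}c_l\ge1/2$ gives $\max_{[0,B]}|G_r|\ge c$.

We claim that there are $m$ and $c>0$ such that, for every small $r$, some $x_1,\dots,x_m\in[0,1]$ satisfy
$$|G_r(t)|\ge c\prod_{i=1}^m|t-x_i|\qquad(0\le t\le1).\tag{20}$$
Suppose not. Choose $r_n$ for which (20) fails with $m=n$ and $c=1/n$. By Montel's theorem, a subsequence of $G_{r_n}$ converges locally uniformly to an entire function $G\not\equiv0$.

Take an open disc containing $[0,1]$ with no zero of $G$ on its boundary. By Hurwitz's theorem, for large $n$ the function $G_{r_n}$ has a fixed number of zeros $x_i$ in the disc. Dividing them out and applying the minimum modulus principle gives $|G_{r_n}(t)|\ge c\prod_i|t-x_i|$ on the disc, with $c$ independent of $n$.

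Moving each $x_i$ to the nearest point of $[0,1]$ can only decrease this product on $[0,1]$. So can adding further points $x_i\in[0,1]$. This contradicts the choice of $r_n$ and proves (20).

By (20) and $d_l\ge cl^{d-1}$,
$$|c_l|\ge c\,r\,(lr)^{d-1}\prod_{i=1}^m|lr-x_i|\qquad(0\le l\le1/r).$$
Substituting this into (19) gives $(P_\nu)$ at $L=1/r$. The required points are $Lx_1,\dots,Lx_m$ together with $d-1$ copies of $0$. ∎
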